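\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sV}{\mathsf V}

\title{Generalized frames with prescribed torsion and non-abelian T-duality to all orders in $\alpha'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that non-abelian T-duality extends to all orders in $\alpha'$ for a class of effective actions which contains the tree-level NS--NS action of the type II string. The actions are assumed to be independent of the dimension, to have no correction of order $\alpha'$, and to have amplitudes invariant under abelian T-duality. For every Lie group $G$ we deform the classical duality map so that an invariant configuration on $B\times G$ solves the corrected field equations if and only if its image on $B\times\g^*$ does. The proof uses a resolution of the space of generalized frames with prescribed torsion. As an application, unimodular homogeneous Yang--Baxter deformations can be completed to all orders.
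\end{abstract}

\tableofcontents

\section{Introduction}

Non-abelian T-duality \cite{OQ} assigns to a string background with a group $G$ of isometries a second background, in which $G$ is replaced by the dual $\g^*$ of its Lie algebra. It is a standard source of supergravity solutions and of integrable sigma models. In generalized geometry it has a simple explanation. The generalized tangent bundles of the two backgrounds carry frames with the same constant brackets, and the two-derivative field equations see only these brackets (see e.g.\ \cite{SV}).

The equations of string theory contain an infinite series of corrections in $\alpha'$. Whether the duality survives them is a question going back to the 1990s. There are path integral arguments in its favour \cite{GR}, but the uncorrected rules fail at two loops \cite{ST,BFHP}. Corrected rules at order $\alpha'$ were found in \cite{HR,BW2,CM}, using the frame formulation \cite{MN} of double field theory. That formulation is also known at order $\alpha'^2$ \cite{BM,GHS}. It misses the term proportional to $\zeta(3)\alpha'^3$, which is the first correction for the type II string, and an obstruction to including this term was reported in \cite{HW}. As far as we know, corrected duality rules have not been shown to exist at order $\alpha'^3$.

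In this paper we prove that they exist to all orders, see Theorem \ref{main}. Our construction resembles the treatment of prescribed torsion by Cort\'es and David \cite{CD}. There the torsion of an adapted generalized connection varies through a skew-symmetrization map. The cokernel of this map carries the obstruction, and its kernel, the generalized first prolongation, measures the ambiguity. We prescribe the torsion of the flat generalized connection defined by a frame. Since the corrections contain arbitrarily many derivatives, we need all prolongations at once, that is, the whole Spencer complex which continues the skew-symmetrization map.

In the first part of the paper (Section \ref{sec-man}) we bring the field equations to an $\mathrm O(n,n)$-covariant form. This is an auxiliary step. The change of variables deforms the gauge transformations, so the new equations are not expressed through the brackets of a frame and the classical proof of the duality does not apply to them.

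In the second part (Sections \ref{sec-res} and \ref{sec-dual}) we overcome this difficulty. We construct a differential algebra of frames with prescribed torsion which specializes both to $G$ and to $\g^*$, and we compute its cohomology. This allows us to extend the reduction of the field equations on $G$ to the whole algebra. Specializing to $\g^*$ gives the dual background. We conclude with an application to Yang--Baxter deformations.

We use standard tools from local BRST cohomology \cite{BBH} and the description of natural operators by graphs \cite{Ma}. The result is an existence theorem, and we do not compute the corrections. We do not treat Ramond--Ramond fields, actions of $G$ with isotropy, or general Poisson--Lie duality. The bosonic and heterotic strings are also excluded, because they have a correction of order $\alpha'$.

\section{Preliminary material}

\subsection{Fields and gauge transformations}

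We work on an open subset of $\mathbb R^n$. The generalized tangent bundle has fibre $\mathbb R^n\oplus(\mathbb R^n)^*$, with indices $M,N$ and scalar product $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$. A Riemannian metric $g$, a two-form $b$ and a dilaton $\phi$ are encoded in a generalized metric $\cH$, with $\pm1$-eigenbundles $V_\pm$, and a function $d$ with $e^{-2d}=\sqrt{\det g}\,e^{-2\phi}$.

We view the differential as a generalized vector $\partial_M$. It satisfies the \emph{strong constraint}: every contraction of $\partial_M$ with $\partial^M$ vanishes. For a section $A$ we write $A(u)=A^M\partial_Mu$. The generalized Lie derivative is
\[
(\sL_AA')^M=A(A'^M)+(\partial^MA^N-\partial^NA^M)A'_N,\qquad
\sL_Ad=A(d)-\tfrac12\partial_MA^M .
\]

We consider actions $S=S_0+\sum_{k\ge2}\alpha'^kS_k$, where $S_0$ is the usual NS--NS action and $S_k=\int e^{-2d}L_k$. Here $L_k$ is a linear combination of complete contractions of the curvature, $db$, $d\phi$ and their covariant derivatives. It has $2k+2$ derivatives in all, and its coefficients do not depend on $n$. We assume that $S_k$, $k\geq 2$, has no term quadratic in the fluctuations about flat space.

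We adjoin ghosts and antifields, with the following degrees and weights:
\[
\begin{array}{c|cccccc}
&\chi&\Xi&\cH,\ d&\cH^*,\ d^*&\Xi^*&\chi^*\\ \hline
\text{degree}&2&1&0&-1&-2&-3\\
\text{weight}&-2&-1&0&2&3&4
\end{array}
\]
A derivative has weight one. The variables $\Xi,\Xi^*$ are generalized vectors, $\cH^*$ is a section of $V_+\otimes V_-$, and $\chi,d^*,\chi^*$ are scalars. The letter $\Phi$ stands for any of the variables. Define an odd derivation $Q$, commuting with derivatives, by
\begin{equation}\label{ghost}
Q\Xi=-\tfrac12\sL_\Xi\Xi-\partial\chi,\qquad
Q\chi=-\tfrac12\Xi(\chi)+\tfrac1{12}\langle\Xi,\sL_\Xi\Xi\rangle,
\end{equation}
and by $Q\Phi=-\sL_\Xi\Phi+\kappa\Phi$ for the other variables. Here $\kappa\cH=\kappa d=0$, and $\kappa\cH^*,\kappa d^*$ are the Euler--Lagrange expressions of $S$ divided by $e^{-2d}$. The values $\kappa\Xi^*$ and $\kappa\chi^*$ are given by the adjoints, for the density $e^{-2d}$, of $A\mapsto \sL_A(\cH,d)$ and of $t\mapsto\partial t$.

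Formulas (\ref{ghost}) describe the Lie 2-algebra of the Courant algebroid \cite{RW}. Together with the Noether identities they give $Q^2=0$. We write $Q=Q_0+\sum_{k\geq2}\alpha'^kQ_k$.

For a section $A$ and a function $t$, define derivations which act only on the ghosts:
\[
\iota_A\Xi=A,\qquad \iota_A\chi=\tfrac12\langle A,\Xi\rangle,\qquad \iota_t\Xi=0,\qquad \iota_t\chi=t .
\]
A direct computation gives
\begin{equation}\label{cartan}
[Q_0,\iota_A]=-\sL_A,\qquad [Q_0,\iota_t]=\iota_{\partial t}.
\end{equation}
With $A$ odd and $t$ even, these derivations generate the \emph{left translations}
\begin{equation}\label{left}
\Xi\mapsto A+\Xi,\qquad \chi\mapsto t+\chi+\tfrac12\langle A,\Xi\rangle .
\end{equation}

\subsection{Manifest and basic vector fields}\label{sec-basic}

The anchor identifies both $V_+$ and $V_-$ with the tangent bundle, and so defines an involution $K$ which exchanges them. On each fibre, $(\langle\cdot,\cdot\rangle,\cH,K)$ is a Born structure in the sense of \cite{CD}. Its structure group is the diagonal $\mathrm O(n)\subset\mathrm O(n)\times\mathrm O(n)$.

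\begin{defn}
i) A derivation commuting with derivatives is a \emph{universal vector field} if its components are finite sums of contractions of the variables and their derivatives by means of $\langle\cdot,\cdot\rangle$, $\cH$ and $K$. The coefficients lie in $\mathbb R[n]$, and $d$ occurs only differentiated.

ii) It is \emph{manifest} if it can be written without $K$.

iii) It is \emph{basic} if it commutes with $\iota_A$ for all affine $A$ and with $\iota_t$ for all polynomials $t$ of degree at most two.

iv) It has \emph{order} $k$ if it raises weights by $2k$.
\end{defn}

The vector field $Q_0$ is manifest \cite{HHZ}, and $Q_k$ is basic of order $k$. Universal vector fields commute with $\sL_A$ for affine $A$. By (\ref{cartan}), the basic vector fields therefore form a Lie superalgebra preserved by $[Q_0,\cdot\,]$.

Near a constant generalized metric, $V_+$ is the graph of a tensor $h_{a\bar b}$ with one \emph{left} and one \emph{right} index. The ghost $\Xi$ splits into $\lambda_a$ and $\bar\lambda_{\bar b}$. We evaluate Taylor coefficients on exponentials, with a momentum $k_i$ for each argument and a polarization vector for each index. We obtain polynomials in the inner products of these vectors, and the inner products are algebraically independent for large $n$.

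The involution $K$ is needed precisely for the \emph{cross contractions} $\epsilon\cdot\bar\epsilon$ of a left with a right polarization. So a universal vector field is manifest if and only if its Taylor coefficients contain no cross contractions. Moreover, an identity between manifest expressions which holds for all $n$ is a formal consequence of $\cH^2=1$ and the strong constraint. It therefore holds for every other solution of that constraint.

At a given point we may take the value of $\cH$ as background, shift $d$, and apply a left translation, so that all jets of weight $\le0$ vanish. This normalization is manifest. A basic vector field is determined by its restriction to normalized jets, and the restriction can be prescribed freely. We conclude:
\begin{itemize}
\item The lowest Taylor coefficient of a basic vector field involves only jets of positive weight. In order $k$ it has at most $2k+4$ arguments.
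\item Every such polynomial is the lowest coefficient of a basic vector field, which can be chosen manifest if the polynomial is.
\end{itemize}

\subsection{Admissible actions}

A \emph{physical wave} is $h=\epsilon\otimes\bar\epsilon\,e^{ikx}$ with $k^2=k\cdot\epsilon=k\cdot\bar\epsilon=0$. To obtain the tree amplitude with $m+1$ legs, one solves the field equations multilinearly for $m$ physical waves with generic momenta of null sum. One then pairs the last obstruction with a physical polarization.

This makes sense for any deformation $Q$ of $Q_0$ with the same linear part. We use two standard facts (see e.g.\ \cite{MSW}). The amplitude is the sum over Feynman trees, in any gauge. It is unchanged by local automorphisms whose linear part is the identity.

\begin{defn}
The action $S$ is \emph{admissible} if its tree amplitudes contain no cross contractions.
\end{defn}

This is the invariance of the amplitudes under abelian T-duality \cite{Sen}. The NS--NS sphere amplitudes of the type II string are given by dimension-independent formulas, as sums of products of a left and a right factor \cite{KLT}. Their $\alpha'$-corrections begin with four legs and at order $\alpha'^3$. So the tree-level effective action of that theory is admissible. We use nothing else from string theory.

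\subsection{Non-abelian T-duality}

Let $G$ be a connected Lie group. Let $e_a$ be a basis of left-invariant vector fields, with $[e_a,e_b]=f_{ab}^ce_c$ and dual coframe $e^a$, and let $\mu_L,\mu_R$ be left and right Haar densities. Let $B\subset\mathbb R^p$ be open, with coordinates $x$.

We call a configuration on $B\times G$ \emph{invariant} if $\cH$ has components $\hat\cH(x)$ in the frame $(\partial_\mu,dx^\mu,e_a,e^a)$, and $e^{-2d}=e^{-2\hat d(x)}\mu_R^2/\mu_L$. For unimodular $G$ this says that $g$, $b$ and $\phi$ are left-invariant.

On $\g^*$, with linear coordinates $v_a$, consider the generalized frame
\begin{equation}\label{dualframe}
U_a=dv_a+v_cf_{ab}^c\frac{\partial}{\partial v_b},\qquad U^a=\frac{\partial}{\partial v_a}.
\end{equation}
The \emph{classical dual} $\mathcal D_0(\hat\cH,\hat d)$ is the configuration on $B\times\g^*$ with $d=\hat d$ whose generalized metric has the components $\hat\cH$ in the frame $(\partial_\mu,dx^\mu,U_a,U^a)$. In terms of $g+b$ this is the usual rule of \cite{OQ}. Our main result is the following.

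\begin{thm}\label{main}
Let $S$ be an admissible action and $G$ a connected Lie group. There is a map
\[
\mathcal D=\mathcal D_0+\sum_{k\ge2}\alpha'^k\mathcal D_k
\]
from invariant configurations on $B\times G$ to configurations on $B\times\g^*$ with the following property. As formal power series in $\alpha'$, $\mathcal D(\hat\cH,\hat d)$ solves the field equations of $S$ if and only if $(\hat\cH,\hat d)$ does. Each $\mathcal D_k$ depends on finitely many $x$-derivatives of $(\hat\cH,\hat d)$, and is rational in $v$ and regular on $\g^*$.
\end{thm}

\section{A manifest form of the field equations}\label{sec-man}

\begin{prop}\label{manifest}
Let $S$ be admissible. There is an automorphism $\mathsf A=\mathrm{id}+O(\alpha'^2)$, a product of exponentials of basic vector fields of degree zero, which carries $Q$ to
\[
Q^\flat=Q_0+\sum_{k\ge2}\alpha'^kQ^\flat_k ,
\]
where each $Q_k^\flat$ is basic and manifest of order $k$.
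\end{prop}

We prepare the proof with two lemmas on the linear part $Q_{\rm lin}$ of $Q_0$.

\subsection{The linear complex}

Put $\varphi=-4d$. A \emph{vertex} has $m\geq 2$ labelled legs, each of which is one of the linearized variables, with momenta of sum zero. It is a polynomial in the inner products of the momenta and polarizations, linear in each polarization. We also allow a linear dependence on $r$ constant \emph{spectator} vectors, each of which is left, right or neither. The weight of a vertex is its degree in the momenta plus the weights of its legs.

For a given leg put $\sigma=k^2$, $\ell=k\cdot\epsilon$ and $\bar\ell=k\cdot\bar\epsilon$. Let $j$ and $\bar j$ be the substitutions $\epsilon\mapsto k$ and $\bar\epsilon\mapsto k$. Write $P[\Phi]$ for a vertex $P$ in which this leg is $\Phi$. After rescaling the variables, $Q_{\rm lin}$ acts on the leg as follows (see \cite{HZ} for the quadratic action):
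\begin{align*}
P[\chi^*]&\mapsto \ell P[\lambda^*]-\bar\ell P[\bar\lambda^*],&
P[\varphi^*]&\mapsto \ell\bar\ell P[h]-\sigma P[\varphi],\\
P[\lambda^*]&\mapsto \bar\ell P[h^*]+jP[\varphi^*],&
P[\bar\lambda^*]&\mapsto \ell P[h^*]+\bar jP[\varphi^*],\\
P[h^*]&\mapsto(\sigma-\ell j-\bar\ell\bar j)P[h]+j\bar jP[\varphi],&
P[h]&\mapsto \bar jP[\lambda]+jP[\bar\lambda],\\
P[\varphi]&\mapsto \ell P[\lambda]+\bar\ell P[\bar\lambda],&
P[\lambda]&\mapsto jP[\chi],\qquad P[\bar\lambda]\mapsto-\bar jP[\chi].
\end{align*}
The vertices without cross contractions form a subcomplex. We denote the quotient complex by $\sV$. The \emph{physical part} of a vertex is its component with all legs equal to $h$, taken modulo all $\sigma_i,\ell_i,\bar\ell_i$ and modulo vertices without cross contractions. It vanishes on coboundaries.

\begin{lem}\label{linear}
i) If $m\ge3$, then $H^q(\sV)=0$ for $q<0$, and a class in $H^0(\sV)$ with zero physical part is zero.

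ii) If $m=2$, then $H^q(\sV)=0$ for $q<-1$, and $\sV$ is acyclic in weight greater than $r+2$.
\end{lem}

\begin{proof}
We choose linear coordinates on the space of inner products which include the $\sigma_i$, the $\ell_i$, the $\bar\ell_i$ and all products of two polarizations. The $\sigma_i$ are independent for $m\ge3$, and $\sigma_1=\sigma_2$ for $m=2$.

In a monomial, mark an index of a leg by $L$ if the corresponding $\ell_i$ or $\bar\ell_i$ is a factor, and by $\perp$ otherwise. A leg then has twenty possible states. We arrange them in ten pairs and assign heights:
\[
\begin{array}{l|c}
\text{pairs}&\text{heights}\\ \hline
h^*_{\perp\perp}\xrightarrow{\sigma}h_{\perp\perp}&1,\ 0\\
h_{\perp L}\xrightarrow{\sigma}\lambda_\perp,\quad h_{L\perp}\xrightarrow{\sigma}\bar\lambda_\perp&-1,\ -2\\
\bar\lambda_L\xrightarrow{\sigma}\chi&-6,\ -7\\
\lambda^*_\perp\to h^*_{\perp L},\quad\bar\lambda^*_\perp\to h^*_{L\perp},\quad\chi^*\to\lambda^*_L&0,\ 0\\
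\bar\lambda^*_L\to h^*_{LL}&-1,\ -1\\
\varphi^*\to h_{LL}&-3,\ -3\\
\varphi\to\lambda_L&-5,\ -5
\end{array}
\]
The height of a monomial is its degree in the $\sigma_i$ plus the heights of its legs.

The substitutions $j,\bar j$ raise the $\sigma$-degree by at most one. They can change the marks of other indices only from $\perp$ to $L$, and this never raises the height. Moreover $(\sigma-\ell j)P=0$ if $\ell$ divides $P$, and likewise on the right. Comparing with the formulas for $Q_{\rm lin}$, we see that the arrows in the table preserve the height and that all other terms lower it. The resulting filtration is finite in each weight.

The associated graded differential consists of the arrows in the table. It preserves the monomial $\mu$ formed by the remaining coordinates. So the graded complex of $\sV$ is a direct sum over those $\mu$ which contain a cross contraction.

For fixed $\mu$ we know which indices of each leg are marked $\perp$. After we discard the arrows which are isomorphisms, leg $i$ contributes a single arrow $\sigma_i$. It ends in $h_{\perp\perp}$, in $\lambda_\perp$ or $\bar\lambda_\perp$, or in $\chi$, according as the leg has two, one or no indices marked $\perp$. We obtain the Koszul complex of $\sigma_1,\dots,\sigma_m$, ending in a degree $\ge0$.

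For $m\ge3$ this complex has cohomology only at its end. The end lies in degree zero only if all legs are $h_{\perp\perp}$, and these $\mu$ form a basis of the physical parts. So the highest part of a cocycle with zero physical part is a coboundary in the graded complex. Induction on the height proves i).

For $m=2$ there is one more class, one degree lower and of weight larger by two. The only momenta in $\mu$ are contracted with spectators. Hence all classes have weight at most $r+2$, which proves ii).
\end{proof}

The linear complex is self-dual. We may therefore regard a Taylor coefficient with $m$ arguments of a vector field of degree $q$ and order $k$ as a vertex with $m+1$ legs, of degree $q-1$ and weight $2k+2$. The extra leg is dual to the output, and $[Q_{\rm lin},\cdot\,]$ becomes the above differential. Let $\sV^+\subset\sV$ be the subcomplex in which every argument is a jet of positive weight.

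\begin{lem}\label{positive}
In weight at least $6$, the map $H^0(\sV^+)\to H^0(\sV)$ is injective.
\end{lem}

\begin{proof}
For a set $I$ of arguments, let $\sV_I$ be the quotient of $\sV$ by the monomials in which some argument from $I$ has positive weight. The sequence
\[
0\to\sV^+\to\sV\to\bigoplus_{|I|=1}\sV_I\to\bigoplus_{|I|=2}\sV_I\to\cdots
\]
is exact. It suffices to show that $H^{-|I|}(\sV_I)=0$ for $I\ne\emptyset$.

Filter $\sV_I$ by the weights and degrees of the arguments in $I$. In the graded complex these arguments are spectators, of weight $\le0$ and degree $\ge0$. The remaining legs thus have weight $\ge6$ and degree $\le-|I|$.

If only the output leg remains, its momentum is zero and its weight is at most $4$, which is impossible. If at least three legs remain, we apply Lemma \ref{linear} i). If two remain, Lemma \ref{linear} ii) leaves only the case where $|I|=1$ and the spectator has degree zero. The spectator is then an undifferentiated $h$ or $\varphi$. So $r\le2$, and the complex is acyclic in weight $\geq6$.
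\end{proof}

\subsection{Proof of Proposition \ref{manifest}}

Assume that the terms of $Q$ of order less than $k$ are manifest. Write $Q_k=M+Z$, with $M$ basic and manifest and $Z$ basic. Initially we take $M=0$. Let $P$ be the lowest Taylor coefficient of $Z$, and let $m\geq2$ be its number of arguments.

Since $Q^2=0$, the vector field $[Q_0,Z]$ is manifest. So $P$ defines a class in $H^0(\sV^+)$.

We use the gauge $\partial^ah_{a\bar b}=\frac12\partial_{\bar b}\varphi$, $\partial^{\bar b}h_{a\bar b}=\frac12\partial_a\varphi$. The propagators are then multiples of $\delta_{ac}\delta_{\bar b\bar d}/k^2$ and $1/k^2$. The amplitude of order $\alpha'^k$ with $m+1$ legs is the value of $P$ on physical waves, plus trees built from manifest vertices. These trees contain no cross contractions. Since $S$ is admissible, the physical part of $P$ vanishes.

By Lemmas \ref{linear} and \ref{positive}, the class of $P$ in $H^0(\sV^+)$ is zero. After symmetrizing in the arguments we obtain
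\[
P=P'+[Q_{\rm lin},Y],
\]
where $P'$ is manifest and $P',Y$ involve only jets of positive weight. Extend $P'$ and $Y$ to basic vector fields as in Section \ref{sec-basic}. Add $P'$ to $M$, and transform $Q$ by the exponential of $\alpha'^kY$, with the sign which cancels $[Q_{\rm lin},Y]$.

This leaves the amplitudes and the lower orders unchanged, keeps all corrections basic, and increases $m$. After finitely many steps $Z=0$, and we pass to the next order. \qed

\begin{rem}
The automorphism $\mathsf A$ is not generally covariant, and $Q^\flat$ contains deformed generalized diffeomorphisms. It therefore lies outside the ansatz of \cite{HW}. At order $\alpha'$ the weight in Lemma \ref{positive} is $4$ and the argument fails, in agreement with \cite{Ho}. Proposition \ref{manifest} is at odds with the conclusion drawn in \cite{HKW} from a computation of certain five-point terms of the action. We have not traced the source of this disagreement.
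\end{rem}

\section{Frames with prescribed torsion}\label{sec-res}

\subsection{The resolution}

Let $y^i$ and $v_i$, $1\le i\le\dim\g$, be dual sets of coordinates. Put $\partial_i=\partial/\partial y^i$ and $\partial^i=\partial/\partial v_i$. Let $c^a$ be odd variables of degree one, with $d_\g c^c=-\frac12f^c_{ab}c^ac^b$.

We consider formal series $\psi^i(y,c)$, $\beta(y,v,c)$ and $\rho(y,c)$ in $c$, of total degrees $1$, $2$ and $0$, where $\beta$ is affine in $v$. We name their first coefficients by
\begin{align*}
\psi^i&=\xi^i+c^ae_a^i+O(c^2),\qquad\qquad \rho=\rho_0+O(c),\\
\beta&=\beta_0+\alpha_i(\psi^i-\xi^i)+\tfrac12c^ac^bu_{ab}+O(c^3).
\end{align*}
The matrix $e_a^i$ is invertible, with inverse $e^a_i$.

We also use \emph{hatted} variables $\hat\Phi(x)$. They are copies of all fields, ghosts and antifields, depend only on $x$, and have indices in $\mathbb R^p\oplus(\mathbb R^p)^*\oplus\g\oplus\g^*$. We parametrize $\hat\cH$ and $\hat\cH^*$ by unconstrained Kaluza--Klein components, and we adjoin the inverses of the base metric and of the fibre metric.

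An \emph{expression} is a linear combination of formal contractions of the coefficients of $\psi,\beta,\rho$, of $e^a_i$, $f$ and the hatted variables, and of their derivatives. The variables $\rho_0$ and $\hat d$ occur only differentiated. ``Formal'' means that a contraction of $\g$-indices is recorded as an edge of a graph, and that no dimension-dependent identity is imposed. The only relations are the cancellation of inverse matrices, the Jacobi identity for $f$, and
\begin{equation}\label{C}
\text{every contraction of a derivative }\partial^i\text{ with a derivative }\partial_i\text{ is zero.}
\end{equation}
Let $\cR$ be the algebra of expressions in which all indices of type $i$ are contracted. Indices of type $a$ may be free. Let $\cC\subset\cR$ consist of the expressions in $f$ and the hatted variables alone. The \emph{internal degree} is the degree carried by the coefficients of $\psi,\beta,\rho$.

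Define an odd derivation $\gamma$, which commutes with derivatives and vanishes on $\cC$ and on $c$, by
\begin{equation}\label{super}
\begin{aligned}
(\gamma+d_\g+\psi^j\partial_j)\,\psi^i&=-\partial^i\beta,\\
(\gamma+d_\g+\psi^j\partial_j)\,\beta&=0,\\
(\gamma+d_\g+\psi^j\partial_j)\,\rho&=-\partial_j\psi^j .
\end{aligned}
\end{equation}
Applying $\gamma+d_\g$ twice to $\psi^i$, $\beta$ and $\rho$ gives $\partial^j\beta\,\partial_j\psi^i$, $\partial^j\beta\,\partial_j\beta$ and $\partial^j\beta\,\partial_j\rho+\partial_j\partial^j\beta$. These vanish by (\ref{C}). Hence $\gamma^2=0$.

We now take $\partial_M$ to be $(\partial_\mu,0)$ in the directions of $B$ and $(\partial_i,\partial^i)$ in the other directions. By (\ref{C}) it satisfies the strong constraint. So manifest formulas and identities apply to our expressions. Define
\begin{gather*}
\Xi_0=(\xi^i,\alpha_i),\qquad \chi_0=\beta_0-\tfrac12\alpha_i\xi^i,\qquad d_0=-\rho_0-\tfrac12\log|\det e|,\\
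U_a=(e_a^i,\ u_{ab}e^b_i),\qquad U^a=(0,\ e^a_i).
\end{gather*}
We complete $U$ to a generalized frame by the coordinate frame of $B$.

\begin{lem}\label{brst}
The pair $(\Xi_0,\chi_0)$ satisfies (\ref{ghost}) with $\gamma$ in place of $Q$. Moreover $\gamma U=-\sL_{\Xi_0}U$ and $\gamma d_0=-\sL_{\Xi_0}d_0$.
\end{lem}

\begin{proof}
The terms of order $\le1$ in $c$ of the first two equations (\ref{super}), and the term of order zero of the third, give
\begin{align*}
\gamma\xi^i&=-\xi^j\partial_j\xi^i-\partial^i\beta_0,&
\gamma\beta_0&=-\xi^j\partial_j\beta_0,\\
\gamma\alpha_i&=-\Xi_0(\alpha_i)-\partial_i\xi^j\,\alpha_j-\partial_i\beta_0,&
\gamma e_a^i&=-[\xi,e_a]^i-e_a^j\partial^i\alpha_j,\\
\gamma\rho_0&=-\xi^j\partial_j\rho_0-\partial_j\xi^j.
\end{align*}
Consider the term of order two of the second equation. The contributions of the $c^2$-coefficient of $\psi$ cancel, by the formula for $\gamma\alpha_i$. What remains is
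\[
\gamma u_{ab}=-\Xi_0(u_{ab})+e_a^ie_b^j(\partial_i\alpha_j-\partial_j\alpha_i).
\]
Substituting the definitions of $\chi_0$, $U$ and $d_0$ gives the claim.
\end{proof}

\begin{rem}\label{spec}
Set the coefficients of non-zero degree to zero. The $c^2$-term of the first equation (\ref{super}) then says that the vector part of $\sL_{U_a}U_b-f^c_{ab}U_c$ vanishes. Up to sign, the brackets of a frame are the torsion of the generalized connection for which the frame is parallel \cite{CD}. So (\ref{super}) resolves a condition of prescribed torsion. It has two solutions of degree zero which satisfy (\ref{C}).

i) On $G$, let $e_a$ be the left-invariant frame, $\beta=0$ and $e^{\rho_0}=\mu_R$. Then $e^{-2d_0}=\mu_R^2/\mu_L$.

ii) On $\g^*$, let $\psi^i=c^i$, $\beta=\frac12v_if^i_{ab}c^ac^b$ and $\rho=0$. The second equation (\ref{super}) is then the Jacobi identity. Nothing depends on $y$, and $d_0=0$. After the $\mathrm O(n,n)$-transformation which exchanges $y$ and $v$, the frame $U$ is (\ref{dualframe}).
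\end{rem}

\subsection{Normal jets}

Consider the \emph{shifts}
\[
\psi\mapsto\psi+a(y),\qquad\qquad \beta\mapsto\beta+t(y,v)+\omega_i(v)\psi^i .
\]
Here $a$ and $\omega$ are odd and affine, $t$ is even and affine in each of $y$ and $v$, and their derivatives are subject to (\ref{C}). The shifts fix $U$ and $d_0$. They act on $(\Xi_0,\chi_0)$ by the left translations (\ref{left}) with parameters $((a,0),0)$ and $((0,\omega),t)$.

Let $\cR^\circ\subset\cR$ be the subalgebra of expressions invariant under the shifts, and put $\bar\gamma=\gamma+\Xi_0^M\partial_M$. We call a jet at the origin \emph{normal} if
\[
\psi^i=c^i+O(2),\qquad\beta=O(2),\qquad\rho=O(1),
\]
where the order is counted in $(y,c)$. Equations (\ref{super}) preserve these conditions. So $\gamma$ descends to the algebra $\cN$ of expressions in normal jets.

\begin{lem}\label{normal}
The algebra $\cR^\circ$ is preserved by $\bar\gamma$ and by the frame derivatives $U_A^M\partial_M$. Restriction to normal jets is an isomorphism $(\cR^\circ,\bar\gamma)\cong(\cN,\gamma)$.
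\end{lem}

\begin{proof}
The family of shifts is invariant under translations in $(y,v)$ and fixes $U$. This proves the claim for the frame derivatives.

By (\ref{super}), the commutator of $\gamma$ with the infinitesimal shift by $t$ is, up to sign, the shift with $a^i=\partial^it$ and $\omega_i=\partial_it$. Its commutator with the shift by $A=(a,\omega)$ is minus the Lie derivative along $A$. By (\ref{C}), the latter acts as the transport $A^M\partial_M$, together with a linear transformation of all indices of type $i$ and a constant shift of $\rho_0$. The last two act trivially on $\cR$. The transport is cancelled by the commutator of the shift with $\Xi_0^M\partial_M$. Hence $\bar\gamma$ preserves $\cR^\circ$.

Every jet is made normal by unique shifts, a linear transformation of the indices of type $i$, and a constant shift of $\rho_0$. The parameters are given by the jet itself, through formulas which respect (\ref{C}). So restriction is bijective. Finally, $\Xi_0$ vanishes at the origin for a normal jet, so $\bar\gamma$ restricts to $\gamma$.
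\end{proof}

Let $\cJ$ be the ideal generated by the coefficients of $\beta$, the coefficients of negative degree of $\psi$ and $\rho$, their images under $\gamma$, and all derivatives of these. Modulo $\cJ$ we have
\begin{equation}\label{cl}
\beta=0,\qquad[e_a,e_b]=f^c_{ab}e_c,\qquad e_a(\rho_0)+\partial_ie^i_a=0 .
\end{equation}
A jet with $\beta=0$ is normalized without shifting $\beta$, and the shifts of $\psi$ preserve $\cJ$. So Lemma \ref{normal} identifies $\cJ^\circ=\cJ\cap\cR^\circ$ with the image of $\cJ$ in $\cN$.

\subsection{Cohomology of the resolution}

\begin{prop}\label{acyclic}
The inclusion $\cC\to\cR^\circ$ is a quasi-isomorphism, and $\cJ^\circ$ is acyclic. In particular $\cC\cap\cJ^\circ=0$.
\end{prop}

\begin{proof}
We work in $\cN$. Call the Taylor coefficients of $\psi-c$, $\partial^i\beta$, $\beta$ and $\rho$ \emph{nodes}. The upper index of a node is its output. Its lower indices are its inputs, each of type $y$ or of type $c$. Nodes of the first two kinds have one output and at least two inputs. Nodes of the last two kinds have no output and at least one input. Thus:
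\begin{equation}\label{count}
\text{every node has more inputs than outputs.}
\end{equation}
Relation (\ref{C}) says that an input joined to the output of a node $\partial^i\beta$ has type $c$.

The number of inputs minus the number of outputs, summed over the nodes and the factors $f$, is preserved by $\gamma$. By (\ref{count}) it bounds the number of nodes and factors $f$. So the following filtration is finite on each homogeneous part. Count $1$ for each node $\rho$, $2$ for each node $\psi-c$, and $3$ for each other node and each factor $f$.

All terms of (\ref{super}) increase this count, except the Spencer operator $-c^j\partial_j$. On graphs this operator is the signed sum of all ways of changing one input from type $c$ to type $y$. We denote it by $\tau$.

Call an input \emph{external} if it is not joined to the output of a node. Relation (\ref{C}) does not restrict the type of an external input. Let $\theta$ be the signed sum of all ways of changing one external input from type $y$ to type $c$. Changes at different inputs anticommute. So, with the appropriate sign, $\tau\theta+\theta\tau$ multiplies a graph by its number of external inputs. Both operators respect the Jacobi relations, which do not involve the nodes.

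By (\ref{count}), a graph with at least one node has an external input. Hence $H(\cN)=\cC$. Since $\tau$ and $\theta$ preserve the kinds of the nodes, the same argument shows that the ideal $(\beta)$ generated by the nodes $\beta$ and $\partial^i\beta$ is acyclic.

It remains to treat the image of $\cJ$ in $\cN/(\beta)$. Filter this algebra by the number of factors $\xi$, and let $\gamma'$ be the part of $\gamma$ which preserves that number. The \emph{antighost degree} is minus the total degree of the nodes of negative degree, and $\gamma'$ lowers it by one. The quotient by the image of $\cJ$ is precisely $H_0(\gamma')$. We must show that $H_q(\gamma')=0$ for $q>0$.

We may again pass to the leading part $\tau$. Now (\ref{C}) imposes no condition, so the complex is a tensor product over the nodes. A node $\rho$ contributes the exact Spencer complex of its inputs. A node $\xi$ has zero differential. Any other node $\psi-c$ contributes the Spencer complex with its last term removed, namely the term with all inputs of type $y$. The homology of this complex lies in the terms with exactly one input of type $c$, which have antighost degree zero. The claim follows.

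Finally, an element of $\cC\cap\cJ^\circ$ is closed, hence exact, hence zero.
\end{proof}

\section{Construction of the dual background}\label{sec-dual}

\subsection{The equations in a frame}

Given variables $\Phi'$ with frame indices, define $\Phi=\Gamma(\Phi')$ by
\[
\Xi=\Xi_0+U\Xi',\qquad\chi=\chi_0+\chi'+\tfrac12\langle\Xi_0,U\Xi'\rangle,\qquad d=d_0+d',
\]
and by applying $U$ to all other tensors. The next lemma is a version of Kalkman's transformation \cite{Ka}.

\begin{lem}\label{frame}
Let $s$ be an odd derivation which commutes with derivatives and agrees with $\gamma$ on $\psi,\beta,\rho$. The equation $s\Phi=Q^\flat(\Phi)$ for $\Phi=\Gamma(\Phi')$ is equivalent to
\begin{equation}\label{eqframe}
(s+\Xi_0^M\partial_M)\Phi'=Q^{\flat U}(\Phi').
\end{equation}
Here $Q^{\flat U}$ is a local expression in $\Phi'$ and its frame derivatives, with coefficients in $\cR^\circ$. At order $\alpha'^0$ the coefficients have internal degree zero. Modulo $\beta$, the same holds for $Q$, with an operator $Q^U$.
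\end{lem}

\begin{proof}
First perform the left translation by $(\Xi_0,\chi_0)$, and call the new variables $\Phi''$. Since $(\Xi_0,\chi_0)$ satisfies (\ref{ghost}), substitution turns $s\Phi=Q_0(\Phi)$ into
\[
s\Phi''=Q_0(\Phi'')-\sL_{\Xi_0}\Phi''.
\]
This is the finite form of (\ref{cartan}). Now pass to frame components. By Lemma \ref{brst}, the term $\sL_{\Xi_0}$ reduces to the transport $\Xi_0^M\partial_M$. The coefficients of $Q_0$ in the frame involve only $U$ and $d_0$, so they are invariant under the shifts and have internal degree zero.

The corrections contribute $\Gamma^{-1}_*Q_k^\flat$. A shift composes $\Gamma$ with a left translation whose parameters are affine and quadratic respectively. Such translations preserve $Q^\flat_k$, because it is basic. So these coefficients are invariant as well.

Modulo $\beta$ nothing depends on $v$. Universal vector fields which are not manifest can then also be evaluated, and the same argument applies to $Q$.
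\end{proof}

The original vector field $Q$ is generally covariant. Modulo $\beta$, the coefficients of $Q^U$ are therefore polynomials in the structure functions of the $e_a$, the functions $e_a(\rho_0)+\partial_ie_a^i$, and their frame derivatives. By (\ref{cl}) there is a unique $\hat Q\hat\Phi\in\cC[[\alpha']]$ with
\begin{equation}\label{reduced}
Q^U(\hat\Phi)\equiv\hat Q\hat\Phi\pmod{\cJ}.
\end{equation}
We regard $\hat Q$ as a derivation acting on the hatted variables, and we put $s=\gamma+\hat Q$.

Relation (\ref{reduced}) says that $\Phi=\Gamma(\hat\Phi)$ solves $s\Phi=Q(\Phi)$ modulo $\cJ$. Since $Q^2=0$ and $\cC\cap\cJ^\circ=0$, it follows that $\hat Q^2=0$. By Remark \ref{spec} i), when the hatted ghosts vanish, $\hat Q\hat\cH^*$ and $\hat Q\hat d^*$ are the field equations of $S$ for an invariant configuration on $B\times G$.

\subsection{Extension to the resolution}

\begin{prop}\label{lift}
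There is a solution $\Phi'=\hat\Phi+Y$ of (\ref{eqframe}) with $s=\gamma+\hat Q$ and with the following properties. The correction $Y$ is a formal series in $\alpha'$. At each order it is a series in decreasing internal degree, with terms in $\cR^\circ$. Its part of order $\alpha'^0$ has negative internal degree, and it has no part of order $\alpha'$.
\end{prop}

\begin{proof}
Modulo $\cJ$, a solution is given by $\Gamma^{-1}\mathsf A\,\Gamma(\hat\Phi)$, by (\ref{reduced}) and Proposition \ref{manifest}. This expression is defined modulo $\beta$. It is invariant under the shifts of $\psi$, because $\mathsf A$ is generated by basic vector fields. We restrict it to normal jets and extend it to $\cR^\circ$ by Lemma \ref{normal}. We obtain $\Phi'=\hat\Phi+O(\alpha'^2)$ whose error
\[
\mathcal E=Q^{\flat U}(\Phi')-(\bar\gamma+\hat Q)\Phi'
\]
lies in $\cJ^\circ$.

Give $f$ weight one, and give each coefficient of $\psi,\beta,\rho$ a weight equal to minus its degree. All our equations are then homogeneous, with $\alpha'$ of weight $-2$. The sum of weight and degree is non-negative on every variable and positive on the hatted antifields. So at each order in $\alpha'$ the number of hatted antifields in $\mathcal E$ is bounded, and the internal degree is bounded above.

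The relations $s^2=0$ and $(Q^\flat)^2=0$ imply
\begin{equation}\label{bianchi}
(\bar\gamma+\hat Q)\,\mathcal E+\mathcal L(\mathcal E)=0,
\end{equation}
where $\mathcal L$ is the linearization of $Q^{\flat U}$ at $\Phi'$, with the usual signs.

Consider the lowest order in $\alpha'$ at which $\mathcal E\ne0$, and let $\mathcal E_{\rm top}$ be the part of highest internal degree at that order. Assume that the part of order $\alpha'^0$ of $Y$ has negative internal degree. Then, at order $\alpha'^0$, neither $\hat Q$ nor $\mathcal L$ raises the internal degree. So (\ref{bianchi}) gives $\bar\gamma\mathcal E_{\rm top}=0$. By Proposition \ref{acyclic},
\[
\mathcal E_{\rm top}=\bar\gamma Z,\qquad Z\in\cJ^\circ .
\]
We replace $\Phi'$ by $\Phi'+Z$. This removes $\mathcal E_{\rm top}$. The other changes of $\mathcal E$ have lower internal degree or higher order in $\alpha'$, and the error stays in $\cJ^\circ$.

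At order $\alpha'^0$ the initial error has internal degree zero. All corrections at this order thus have negative internal degree, as we assumed. No error of order $\alpha'$ ever occurs. Each component of given order and internal degree is changed only finitely often, so the process converges.
\end{proof}

We can now conclude the proof of the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Evaluate the solution $\Phi=\Gamma(\hat\Phi+Y)$ on the data of Remark \ref{spec} ii). This evaluation commutes with derivatives. It annihilates the image of $\gamma$ and all expressions of non-zero internal degree. In particular it annihilates the part of order $\alpha'^0$ of $Y$.

We obtain variables $\Phi(\hat\Phi)$, polynomial in $v$ and independent of $y$ at each order, with $\hat Q\Phi=Q^\flat(\Phi)$. Since $Q^\flat$ is manifest, it commutes with the $\mathrm O(n,n)$-transformation which exchanges $y$ and $v$. So $\Phi$ may be regarded as a set of variables on $B\times\g^*$, and it satisfies the same equation there.

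Now apply $\mathsf A^{-1}$ on $B\times\g^*$. The result $\tilde\Phi$ satisfies
\begin{equation}\label{final}
\hat Q\tilde\Phi=Q(\tilde\Phi),\qquad\tilde\Phi=U\hat\Phi+O(\alpha'^2),
\end{equation}
where $U$ is the frame (\ref{dualframe}). Its coefficients are rational in $v$. They are regular, because the classical dual is Riemannian on all of $B\times\g^*$.

Set the hatted ghosts to zero. For degree reasons, $(\tilde\cH,\tilde d)$ then depends only on $(\hat\cH,\hat d)$. We define $\mathcal D(\hat\cH,\hat d)=(\tilde\cH,\tilde d)$. Likewise
\[
(\tilde\cH^*,\tilde d^*)=\Lambda(\hat\cH^*,\hat d^*),
\]
where $\Lambda=U+O(\alpha'^2)$ is a linear differential operator depending on $(\hat\cH,\hat d)$.

The corresponding components of (\ref{final}) say that the Euler--Lagrange expressions of $\mathcal D(\hat\cH,\hat d)$ are obtained by applying $\Lambda$ to those of the invariant configuration $(\hat\cH,\hat d)$. Since $U$ is invertible, $\Lambda$ is injective on formal power series in $\alpha'$. So one set of equations holds if and only if the other does.
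\end{proof}

\subsection{Application to Yang--Baxter deformations}

Let $G$ be unimodular, and let $r\in\Lambda^2\g$ be a non-degenerate solution of the classical Yang--Baxter equation. Then $r^{-1}$ defines a closed left-invariant two-form on $G$.

We use the following classical fact, conjectured in \cite{HT} and proved in \cite{BW1}. Add the multiple $\eta^{-1}r^{-1}$ of this form to the $b$-field of an invariant configuration, where $\eta\ne0$, and apply $\mathcal D_0$. Near $v=0$ the result is the homogeneous Yang--Baxter deformation with parameter $\eta$. This holds up to a change of coordinates, a closed two-form and a constant shift of the dilaton, and with a suitable sign convention for $r$.

\begin{cor}
Let $S$ be admissible, and consider an invariant solution of its field equations on $B\times G$, with $G$ and $r$ as above. For every $\eta\neq 0$, the Yang--Baxter deformation of its leading term is locally the leading term of a solution to all orders in $\alpha'$.
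\end{cor}

\begin{proof}
The field equations involve $b$ only through $db$. So adding $\eta^{-1}r^{-1}$ to $b$ gives another invariant solution, to all orders. Apply Theorem \ref{main} to this solution.
\end{proof}

\end{document}
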